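\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\go}{\mathfrak{o}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\newcommand{\bfe}{\mathbf{e}}

\begin{document}

\title[Sublinearly Morse boundaries embed in Gromov boundaries]{Sublinearly Morse boundaries of all proper geodesic spaces embed in Gromov boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every proper geodesic space, and hence every finitely generated group, projects onto a hyperbolic graph so that all sublinearly Morse rays become unparameterized quasi-geodesics and all sublinearly Morse boundaries inject continuously in the Gromov boundary. This removes every hypothesis on the group from a theorem of Incerti-Medici and Zalloum. For a second graph, which is a quasi-isometry invariant up to additive error, the injections are topological embeddings. We also show that in general the two graphs cannot be replaced by one, and that the group cannot be made to act on them by isometries.
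\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

To a proper geodesic metric space $X$ and a sublinear function $\kappa$, Qing, Rafi and Tiozzo \cite{QR,QRT} associate the $\kappa$-Morse boundary $\partial_\kappa X$. It is a metrizable quasi-isometry invariant, designed to play the role of the Gromov boundary when $X$ is not hyperbolic. One would like to know when it is part of an actual Gromov boundary, in a way that is compatible with the geometry of $X$.

Incerti-Medici and Zalloum \cite[Theorem 1.1]{IMZ} gave an answer for cocompact $\CAT$ cube complexes with a factor system. They project such a complex to a hyperbolic graph $\Gamma$, show that $\kappa$-Morse geodesic rays become infinite unparameterized quasi-geodesics, and obtain a continuous injection $\partial_\kappa X\to\partial\Gamma$. Continuous injections have since been found for hierarchically hyperbolic spaces with unbounded products by Durham and Zalloum \cite{DZ}, and for proper $\CAT$ spaces, when $\kappa^4$ is sublinear, by Vest \cite{Vest}. Our first result is that no assumption on curvature, on symmetry or on $\kappa$ is needed. A \emph{rough isometry} is a quasi-isometry with multiplicative constant $1$.

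\begin{theorem}\label{thm:A}
Let $X$ be a proper geodesic metric space with base point $\go$. There is a $\delta$-hyperbolic graph $\Gamma$ with vertex set $X$, where $\delta$ is a universal constant, such that the identity map $p:X\to\Gamma$ is coarsely Lipschitz and the following hold for every sublinear function $\kappa$.
\begin{enumerate}
\item Every $\kappa$-Morse quasi-geodesic ray in $X$ projects to an infinite unparameterized quasi-geodesic in $\Gamma$, with multiplicative constant $1$.
\item The map $p$ induces a continuous injection $\partial_\kappa X\to\partial\Gamma$.
\item The group $\mathrm{Isom}(X)$ acts on $\Gamma$ by rough isometries, and the injection is equivariant.
\end{enumerate}
Given any unbounded nondecreasing function $\omega:[0,\infty)\to[0,\infty)$, one can choose $\Gamma$ so that
\begin{equation}\label{eq:omega}
|d_\Gamma(gx,gy)-d_\Gamma(x,y)|\le 14+\omega(d(\go,g\go))\qquad\text{for all } g\in\mathrm{Isom}(X),\ x,y\in X.
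\end{equation}
\end{theorem}

In particular, the two conclusions of \cite[Theorem 1.1]{IMZ} hold for every finitely generated group. They hold, for instance, for the hierarchically hyperbolic space of \cite[Proposition 1.2]{IMZ}, where (1) fails for the top-level hyperbolic space of the hierarchy.

A continuous injection need not remember the topology of $\partial_\kappa X$. In fact, the injections of \cite{IMZ} and \cite{Vest} recover the coarser visual topology \cite{AI,Vest}. Our second result recovers the topology of Qing, Rafi and Tiozzo itself, using a graph that depends only on the quasi-isometry type of $X$.

\begin{theorem}\label{thm:B}
To every pointed proper geodesic metric space $X$ one can assign a $\delta$-hyperbolic graph $\Lambda(X)$ with vertex set $X$, such that the identity map $p:X\to\Lambda(X)$ is coarsely Lipschitz and the following hold.
\begin{enumerate}
\item For every sublinear function $\kappa$, the map $p$ induces a topological embedding $\partial_\kappa X\to\partial\Lambda(X)$.
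\item Every quasi-isometry $X\to X'$ is a rough isometry $\Lambda(X)\to\Lambda(X')$, and the induced boundary maps commute with the embeddings.
\end{enumerate}
Given $\omega$ as above and a sublinear function $\kappa_0$, the assignment can be chosen so that \eqref{eq:omega} holds in $\Lambda(X)$ and, in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item If $X$ is quasi-isometric to a proper $\CAT$ space, then every $\kappa_0$-Morse quasi-geodesic ray projects to an infinite unparameterized quasi-geodesic in $\Lambda(X)$.
\end{enumerate}
\end{theorem}

The ideal statement would provide one graph with all of these properties. It would also keep two features of the graph of \cite{IMZ} which ours lack, namely an isometric action and quasi-geodesic constants that are the same for all geodesic rays. We show that each of these improvements is false. If $G$ acts on $X$, call a map $p:X\to Y$ \emph{uniformly equivariant} if $|d_Y(p(gx),p(gy))-d_Y(p(x),p(y))|$ is bounded over all $g\in G$ and $x,y\in X$. This covers maps that are equivariant for an isometric action on $Y$, and it corresponds to a bounded $\omega$ in \eqref{eq:omega}.

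\begin{theorem}\label{thm:C}
In each of the following, $p$ is an arbitrary coarsely Lipschitz map from $X$ to a geodesic hyperbolic space $Y$.
\begin{enumerate}
\item Let $X$ be the universal cover of the Salvetti complex of the Croke--Kleiner group. Suppose that $p$ induces a topological embedding of $\partial_\kappa X$ for some $\kappa$. Then some sublinearly Morse geodesic ray does not project to an infinite unparameterized quasi-geodesic, and $p$ is not uniformly equivariant.
\item There is a proper geodesic space $X$ with the following property. If $p$ satisfies (1) and (2) of Theorem \ref{thm:A} for $\kappa=1$, then the projections of Morse geodesic rays do not have uniform quasi-geodesic constants, and some quasi-isometry of $X$ does not descend to a quasi-isometry of $Y$.
\item There is a finitely generated group, with Cayley graph $X$, for which no uniformly equivariant $p$ induces an injection of $\partial_1X$.
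\end{enumerate}
\end{theorem}

The space in part (1) is a cocompact cube complex with a factor system, so these obstructions already occur in the setting of \cite{IMZ}. Part (3) is a quick consequence of a theorem of Abbott and Zbinden \cite{AZ}.

\subsection{Sketch of the proofs of Theorems \ref{thm:A} and \ref{thm:B}}

Both graphs come from one construction, in which hyperplanes are replaced by balls that certain paths from $\go$ cannot avoid. Write $\nm{x}=d(\go,x)$ and $n_k=100^k$.

\begin{enumerate}
\item A path from $\go$ is $(q,Q)$-efficient if it reaches each of its points $w$ within time $q\nm{w}+Q$. An efficient path towards a sublinearly Morse ray $b$ has to pass within $o(r)$ of $b(r)$. This is Proposition \ref{prop:key}.
\item Fix an increasing sequence $(q_k)$. Roughly, $m$ \emph{$k$-guards} $x$ if all $(q_k,n_k\nm{m})$-efficient paths to $x$ pass within $\nm{m}/n_k$ of $m$. Let $\gp xy$ be the largest level of a common guard of $x$ and $y$. Rerouting a path at a guard costs one level, which gives Gromov's inequality for $\gp{\cdot}{\cdot}$. This is Lemma \ref{lem:product}.
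\item Up to bounded error, $\gp{\cdot}{\cdot}$ is the Gromov product of a hyperbolic graph, and each $\partial_\kappa X$ injects continuously in its boundary. These are Propositions \ref{prop:hyperbolic} and \ref{prop:injection}.
\item If $(q_k)$ is bounded, a guard acquired along a sublinearly Morse ray loses at most one level later on, so the projection does not backtrack. This gives $\Gamma$.
\item If $q_k=n_k$, guards of high level control all quasi-geodesics, and quasi-isometries shift levels by a bounded amount. This gives $\Lambda(X)$.
\end{enumerate}

\subsection{History of hyperbolic models for Morse directions}

The graph of \cite{IMZ} is derived from the well-separation metrics of Genevois \cite{Gen}. Petyt, Spriano and Zalloum \cite{PSZ} extended these metrics to $\CAT$ spaces, and their curtain model is the target in \cite{Vest}. Abbott and Incerti-Medici \cite{AI} studied the topologies that such injections induce. For an arbitrary geodesic space, Zbinden \cite{Zb} constructed a hyperbolic space, with an isometric action, that detects the strongly contracting geodesics. These form a much smaller class than the sublinearly Morse ones.

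Several of our tools have precedents. Balls that a family of paths cannot avoid appear in the thin segments of \cite{Zb} and in the description of Morse quasi-geodesics by Dru\c tu, Mozes and Sapir \cite{DMS}. Efficient paths are a coarse form of the John curves of geometric function theory. Lemma \ref{lem:surgery} is a version of the surgery lemmas of \cite{CM,QR}, and the passage from a product to a graph is modelled on hyperbolic cones \cite{BS}. The spiralling paths of Section \ref{sec:limits} are in the spirit of Incerti-Medici's proof \cite{IM} that the Cashen--Mackay topology can differ from the visual one.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes definitions. Section \ref{sec:efficient} studies efficient paths, and Section \ref{sec:graph} constructs the graphs. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:boundary}, and Theorem \ref{thm:C} in Section \ref{sec:limits}.

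\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a proper geodesic metric space with base point $\go$, and $\nm{x}=d(\go,x)$. Balls $B(x,r)$ are closed, and $[x,y]$ is some unit speed geodesic from $x$ to $y$.

\subsection{Sublinearly Morse boundaries}

A \emph{sublinear function} is a nondecreasing concave function $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$. A \emph{$(q,Q)$-quasi-geodesic} in $X$, where $q\ge1$, is a continuous path $\beta$ with
\[
|s-t|/q-Q\le d(\beta(s),\beta(t))\le q|s-t|+Q.
\]
All rays start at $\go$. For a path $\beta$ from $\go$, let $\beta_r$ be its first point of norm $r$ and let $\beta|_r$ be the initial segment ending there. Two quasi-geodesic rays are \emph{equivalent}, written $\beta\sim\gamma$, if $d(\beta_r,\gamma_r)/r\to0$. Put $\calN_\kappa(Z,M)=\{x: d(x,Z)\le M\kappa(\nm x)\}$.

\begin{definition}[{\cite[Definition 3.2]{QRT}}]\label{def:morse}
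A quasi-geodesic ray $b$ is \emph{$\kappa$-Morse} if there is a function $\mu_b(q,Q)\ge\max\{q,Q\}$ with the following property. For every $r>0$ and every sublinear $\kappa'$ there is $R$ such that every $(q,Q)$-quasi-geodesic ray $\beta$ with $\mu_b(q,Q)\le r/(2\kappa(r))$ and $d(\beta_R,b)\le\kappa'(R)$ satisfies $\beta|_r\subseteq\calN_\kappa(b,\mu_b(q,Q))$. It is \emph{sublinearly Morse} if it is $\kappa$-Morse for some $\kappa$.
\end{definition}

The boundary $\partial_\kappa X$ is the set of equivalence classes of $\kappa$-Morse quasi-geodesic rays. For a $\kappa$-Morse geodesic ray $b$, let $U(b,r)$ be the set of $\eta\in\partial_\kappa X$ such that every $(q,Q)$-quasi-geodesic ray $\beta\in\eta$ with $\mu_b(q,Q)\le r/(2\kappa(r))$ satisfies $\beta|_r\subseteq\calN_\kappa(b,\mu_b(q,Q))$.

\begin{theorem}[{\cite[Sections 3 and 4]{QRT}}]\label{thm:QRT}
Every point of $\partial_\kappa X$ is represented by a geodesic ray $b$, and the sets $U(b,r)$ form a basis of neighbourhoods of $[b]$. If $\beta\sim b$ is a $(q,Q)$-quasi-geodesic ray, then $\beta$ is $\kappa$-Morse and $\beta\subseteq\calN_\kappa(b,\mu_b(q,Q))$. A quasi-isometry $f:X\to X'$ induces a homeomorphism $\partial_\kappa X\to\partial_\kappa X'$, which takes $[\beta]$ to the class of a quasi-geodesic ray at bounded distance from $f\circ\beta$.
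\end{theorem}

The $1$-Morse rays are the Morse rays in the usual sense; see \cite{He}. If $X$ is $\CAT$, the definitions above agree with those of \cite{QR,IMZ}. In that case a geodesic ray $b$ is $\kappa$-Morse if and only if it is \emph{$\kappa$-contracting} with some constant $C$ \cite[Theorem 3.8]{QR}. This means that every ball centred at a point $x$ and disjoint from $b$ has nearest-point projection to $b$ of diameter at most $C\kappa(\nm x)$.

For any geodesic ray $b$ we have $d(x,b(\nm x))\le 2d(x,b)$. We set
\[
V(b)=\{x\in X: d(x,b(\nm x))\le\nm x/2\}.
\]
By Theorem \ref{thm:QRT}, if $b$ is $\kappa$-Morse and $\beta\sim b$, then $\beta(t)\in V(b)$ for all large $t$.

\subsection{Hyperbolic spaces}

Our hyperbolic spaces need not be proper, so the Gromov boundary and its topology are defined by sequences and the Gromov product $(\cdot|\cdot)$; see \cite{BS,DSU}. A map $p$ from $X$ to a hyperbolic space $Y$ \emph{induces} $\iota:\partial_\kappa X\to\partial Y$ if $p(\beta(t))\to\iota[\beta]$ as $t\to\infty$, for every $\kappa$-Morse quasi-geodesic ray $\beta$. A quasi-isometry $f$ of $X$ \emph{descends} to a quasi-isometry $F$ of $Y$ if $F\circ p$ and $p\circ f$ are at bounded distance.

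A map $\gamma:[0,\infty)\to Y$ is an \emph{infinite unparameterized quasi-geodesic} if there are times $0=t_0<t_1<\cdots$ tending to infinity such that $i\mapsto\gamma(t_i)$ is a quasi-isometric embedding and the sets $\gamma([t_i,t_{i+1}])$ have uniformly bounded diameter.

\section{Efficient paths and sublinearly Morse rays}\label{sec:efficient}

\begin{definition}
Let $q\ge1$ and $Q\ge0$. A \emph{$(q,Q)$-efficient path to $x$} is a $1$-Lipschitz path $\alpha:[0,T]\to X$ from $\go$ to $x$ such that $t\le q\nm{\alpha(t)}+Q$ for all $t$.
\end{definition}

Geodesics from $\go$ are $(1,0)$-efficient. If $v\in[\go,y]$, then a $(q,Q)$-efficient path to $v$ stays $(q,Q)$-efficient when it is prolonged along $[v,y]\subseteq[\go,y]$. The next two lemmas convert efficient paths into quasi-geodesic rays.

\begin{lemma}[Straightening]\label{lem:straight}
Let $\alpha$ be a $(q,Q)$-efficient path to $x$ and let $K\ge2q$. There is a $1$-Lipschitz $(K,0)$-quasi-geodesic $\beta$ from $\go$ to $x$ such that $d(y,\alpha)\le\frac2K(q\nm y+Q)$ for all $y\in\beta$.
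\end{lemma}

\begin{proof}
Let $d'(u,v)$ be the infimal cost of a finite chain of points from $u$ to $v$. Here any step may be paid for at $K$ times its $d$-length, and a step from $\alpha(s)$ to $\alpha(t)$ may instead be paid for at $|s-t|$. Then $d\le d'\le Kd$. Each step is realized by a path whose $d'$-length is at most its cost. So $d'$ is a proper length metric, and hence a geodesic metric. A chain must reach $\alpha$ before it can use a step of the second kind, so $d'=Kd$ locally on $X\setminus\alpha$.

Let $\beta$ be a unit speed $d'$-geodesic from $\go$ to $x$. For $d$, it is a $1$-Lipschitz $(K,0)$-quasi-geodesic. Given $y\in\beta$, let $z$ be the first point of $\beta$ at or after $y$ that lies on $\alpha$. Then
\[
Kd(y,z)\le d'(y,z)\le d'(\go,z)\le q\nm z+Q\le q\nm y+q\,d(y,z)+Q.
\]
The claim follows because $K-q\ge K/2$.
\end{proof}

\begin{lemma}[Surgery]\label{lem:surgery}
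Let $\beta:[0,\ell]\to X$ be a $(q,Q)$-quasi-geodesic from $\go$, and let $c$ be a geodesic ray with $d(c(T),\beta)\le T/2$. There is a $(3q,Q)$-quasi-geodesic ray $\beta'$ that ends with a subray of $c$ and satisfies $\beta'|_{T/2}=\beta|_{T/2}$. It is $1$-Lipschitz if $\beta$ is.
\end{lemma}

\begin{proof}
For $S\ge T$, let $\beta(s)$ and $c(S')$ realize the distance $D$ between $\beta$ and $c([S,\infty))$. Then $D\le S-T/2$, so $\nm{\beta(s)}\ge T/2$. Let $\beta'$ follow $\beta$ until time $s$, and then follow $[\beta(s),c(S')]$ and $c([S',\infty))$ at unit speed. Only the lower quasi-geodesic bound for points $u,v$ on different pieces needs checking.

If $u$ is on the first piece and $v$ is on the second, then $d(v,\beta(s))\le d(u,v)$, so $d(u,\beta(s))\le2d(u,v)$. The time between them is thus at most $q(2d(u,v)+Q)+d(u,v)\le3q(d(u,v)+Q)$. The second and third pieces are handled in the same way. If $u$ is on the first piece and $v=c(t)$ is on the third, the time between them is at most $\ell+t$, while $d(u,v)\ge t-\operatorname{diam}\beta$. Since $t\ge S$, the ratio is at most $3$ once $S$ is large.
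\end{proof}

\begin{proposition}\label{prop:key}
Let $b$ be a $\kappa$-Morse geodesic ray, let $q\ge1$ and let $0<\eps\le1$. There is $r_0$ such that the following holds for all $r\ge r_0$. Suppose that $c$ is a geodesic ray with $[c]\in U(b,r)$, for example $c=b$, and that $y\in V(c)$ has $\nm y\ge2r$. Then every $(q,qr)$-efficient path to $y$ meets $B(b(r),\eps r)$.
\end{proposition}

\begin{proof}
Let $K=8q/\eps$ and $M=\mu_b(3K,0)$. Choose $r_0$ so that $M\kappa(r)\le\eps r/4$ for $r\ge r_0$. Given a $(q,qr)$-efficient path $\alpha$ to $y$, Lemma \ref{lem:straight} provides a $(K,0)$-quasi-geodesic $\beta$ from $\go$ to $y$ with $d(\beta_r,\alpha)\le\eps r/2$. Lemma \ref{lem:surgery}, with $T=\nm y$, provides a $(3K,0)$-quasi-geodesic ray $\beta'\in[c]$ with $\beta'_r=\beta_r$. As $[c]\in U(b,r)$, we get
\begin{equation}\label{eq:close}
d(\beta'_r,b)\le\eps r/4.
\end{equation}
Hence $d(\beta_r,b(r))\le\eps r/2$, and $d(b(r),\alpha)\le\eps r$.
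\end{proof}

The following uniform version is needed only for Theorem \ref{thm:B}(3).

\begin{lemma}\label{lem:uniform}
Suppose that $X$ is $\CAT$ and that $b$ is $\kappa$-contracting with constant $C$. Then the case $c=b$ of Proposition \ref{prop:key} holds with $r_0=r_0(q,\eps,\kappa,C)$ independent of $X$ and $b$.
\end{lemma}

\begin{proof}
Put $L=3K$. We must prove \eqref{eq:close} for a $1$-Lipschitz $(L,0)$-quasi-geodesic ray $\beta'$ that ends with a subray of $b$. Let $\theta=\eps/(40L^2)$. For $t\ge1$, put $\tau_i=(1+\theta)^{-i}t$ and let $\Sigma(t)$ be the sum of $\kappa(\tau_i)$ over those $i\ge0$ with $\tau_i\ge1$. By dominated convergence, $\Sigma(t)/t\to0$. Choose $r_0\ge1$ so that $2+C\Sigma(t)\le\theta t$ for $t\ge r_0$.

Let $r\ge r_0$ and write $\beta'_r=\beta'(u)$, so that $r\le u\le Lr$. If $d(\beta'(u),b)\le\theta u+1$, we are done. Otherwise, let $(s,t)$ be the component of $\{\tau:d(\beta'(\tau),b)>\theta\tau+1\}$ that contains $u$. Then $1\le s<t<\infty$. Whenever $\tau_i\ge s$, the ball $B(\beta'(\tau_i),\theta\tau_i)$ misses $b$ and contains $\beta'([\tau_{i+1},\tau_i])$. So the projections of $\beta'(s)$ and $\beta'(t)$ to $b$ are at most $C\Sigma(t)$ apart, and
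\[
(t-s)/L\le 2(\theta t+1)+C\Sigma(t)\le3\theta t.
\]
In particular $t\le2s\le2Lr$. Therefore $d(\beta'(u),b)\le(t-s)+\theta t+1\le5L\theta t\le\eps r/4$.
\end{proof}

\section{Guards and the hyperbolic graphs}\label{sec:graph}

Let $n_k=100^k$. Fix a nondecreasing sequence $(\rho_k)_{k\ge1}$ with $\rho_1\ge1$ and $\rho_k\to\infty$. We treat two choices of a sequence $(q_k)_{k\ge1}$ at the same time:
\[
q_k=2-2^{1-k}\quad\text{(the \emph{bounded case})},\qquad q_k=n_k\quad\text{(the \emph{unbounded case})}.
\]
In both cases $1\le q_k\le n_k$ and $q_{k+1}\ge(1+16/n_k)q_k$.

\begin{definition}[Guards]\label{def:guard}
Let $k\ge1$. A point $m$ of norm $r$ \emph{$k$-guards} a point $x$ if
\begin{enumerate}
\item[(a)] $r\ge n_k\rho_k$ and $\nm x\ge n_kr$, and
\item[(b)] every $(q_k,n_kr)$-efficient path to $x$ meets $B(m,r/n_k)$.
\end{enumerate}
Let $\gp xy$ be the largest $k$ such that some point $k$-guards both $x$ and $y$, and let $\gp xy=0$ if there is no such $k$. The \emph{height} of $x$ is $h(x)=\gp xx$.
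\end{definition}

A $(k+1)$-guard of $x$ is also a $k$-guard of $x$. By (a), the height is bounded on bounded sets and $h(\go)=0$. Clearly $\gp xy\le\min\{h(x),h(y)\}$.

\begin{lemma}[Rerouting]\label{lem:reroute}
Let $u$ be a point of a $(q_k,Q)$-efficient path $\alpha$, and let $v\in[\go,y]$ satisfy $d(u,v)\le4\nm u/n_k$. Then the path that follows $\alpha$ to $u$, then $[u,v]$, and then $[v,y]\subseteq[\go,y]$ is $(q_{k+1},Q)$-efficient. The hypothesis holds whenever $u$ and $v$ lie in a common ball $B(m,\nm m/n_k)$.
\end{lemma}

\begin{proof}
Let $w\in[u,v]$ and $\sigma=d(u,w)$. Then $\nm w\ge\nm u/2$, so $\sigma\le8\nm w/n_k$. The new path reaches $w$ by time
\[
q_k\nm u+Q+\sigma\le q_k\nm w+2q_k\sigma+Q\le q_{k+1}\nm w+Q.
\]
Prolonging along $[v,y]$ preserves efficiency. The last assertion holds because $\nm u\ge\nm m/2$.
\end{proof}

\begin{lemma}\label{lem:product}
The following hold for all $x,y,z\in X$.
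\begin{enumerate}
\item $\gp xz\ge\min\{\gp xy,\gp yz\}-1$.
\item If $d(x,y)\le1$, then $\gp xy\ge h(x)-1$.
\item For $0\le k\le h(x)$, every geodesic $[\go,x]$ contains a point $x_k$ such that $h(x_k)=k$ and $\gp{x_k}{w}=k$ for all $w\in[x_k,x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the minimum is $k+1\ge2$. Let $m_1$ be a $(k+1)$-guard of $x$ and $y$, and let $m_2$ be a $(k+1)$-guard of $y$ and $z$. Put $r_i=\nm{m_i}$, $\sigma_i=r_i/n_{k+1}$ and $B_i=B(m_i,\sigma_i)$. By symmetry, assume that $r_1\le r_2$. It suffices to show that $m_1$ $k$-guards $z$. Condition (a) is clear.

Let $\alpha$ be a $(q_k,n_kr_1)$-efficient path to $z$. Since $m_2$ guards $z$ and $y$, the paths $\alpha$ and $[\go,y]$ meet $B_2$, at points $u$ and $v$ respectively. By Lemma \ref{lem:reroute}, the path rerouted to $y$ meets $B_1$ at some point $w$. If $w\in\alpha$, we are done. Otherwise $w\in[u,v]\cup[v,y]$, so $r_2-2\sigma_2\le\nm w\le r_1+\sigma_1$. This gives $r_2\le2r_1$. If $w\in[v,y]$, then
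\[
d(v,w)=\nm w-\nm v\le(r_1+\sigma_1)-(r_2-\sigma_2)\le2\sigma_2.
\]
In either case $d(u,w)\le4\sigma_2\le8\sigma_1$. Hence $d(u,m_1)\le9\sigma_1\le r_1/n_k$.

(2) We may assume that $h(x)=k+1\ge2$. Let $m$ be a $(k+1)$-guard of $x$, of norm $r$. Then $\nm y\ge n_{k+1}r-1\ge n_kr$. By Lemma \ref{lem:reroute}, a $(q_k,n_kr)$-efficient path to $y$ followed by $[y,x]$ meets $B(m,r/n_{k+1})$. The segment $[y,x]$ misses this ball, so $m$ $k$-guards $y$.

(3) Take $x_0=\go$. For $k\ge1$, choose a $k$-guard $m$ of $x$ whose norm $r$ is less than twice the infimum of the norms of all $k$-guards of $x$. Let $x_k\in[\go,x]$ have norm $n_kr$. An efficient path to $w\in[x_k,x]$ can be prolonged along $[w,x]$, which misses $B(m,r/n_k)$. So $m$ $k$-guards every such $w$, and it remains to prove that $h(x_k)\le k$.

Suppose that $m'$ $(k+1)$-guards $x_k$. Its norm $r'$ is at most $r/100$ by (a). Let $\alpha$ be a $(q_k,n_kr')$-efficient path to $x$. Both $\alpha$ and $[\go,x_k]$ meet $B(m,r/n_k)$, so Lemma \ref{lem:reroute} reroutes $\alpha$ to $x_k$. The rerouted path meets $B(m',r'/n_{k+1})$. All points of its two new pieces have norm at least $r/2$, so $\alpha$ itself meets this ball. Thus $m'$ $k$-guards $x$, contrary to the choice of $m$.
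\end{proof}

\begin{definition}[The graphs]
Let $\calG$ be the graph with vertex set $X$ in which distinct points $x,y$ are adjacent if
\[
|h(x)-h(y)|\le1\quad\text{and}\quad\gp xy\ge\min\{h(x),h(y)\}-2.
\]
We write $\Gamma$ for $\calG$ in the bounded case, and $\Lambda(X)$ for $\calG$ in the unbounded case.
\end{definition}

By Lemma \ref{lem:product}(2), distinct points at distance at most $1$ are adjacent. So $d_\calG\le d+1$, and the identity $p:X\to\calG$ is coarsely Lipschitz.

\begin{proposition}\label{prop:hyperbolic}
For all $x,y\in X$,
\begin{equation}\label{eq:distance}
-9\le d_\calG(x,y)-\bigl(h(x)+h(y)-2\gp xy\bigr)\le1.
\end{equation}
The Gromov product of $\calG$ satisfies $-\frac12\le(x|y)_\go-\gp xy\le\frac{11}2$, and $\calG$ is $\delta$-hyperbolic for a universal $\delta$.
\end{proposition}

\begin{proof}
Take points $x_k$ as in Lemma \ref{lem:product}(3), where we may choose $x_{h(x)}=x$. Since $h\ge k$ on $[x_k,x]$, the point $x_{k-1}$ precedes $x_k$. So $\gp{x_{k-1}}{x_k}=k-1$, and these two points are adjacent. Define $y_k$ in the same way and put $j=\gp xy$. Two applications of Lemma \ref{lem:product}(1) give $\gp{x_j}{y_j}\ge j-2$, so $x_j$ and $y_j$ are equal or adjacent. This proves the upper bound.

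Now let $x=u_0,\dots,u_N=y$ be an edge path. Then $h(u_i)\ge h(x)-i$, so $\gp{u_i}{u_{i+1}}\ge h(x)-i-3$. By Lemma \ref{lem:product}(1) and induction, $\gp x{u_i}\ge h(x)-i-3$. Symmetrically, $\gp{u_i}y\ge h(y)-(N-i)-3$. The index $i=\lfloor(N+h(x)-h(y))/2\rfloor$ lies in $[0,N]$, and it gives
\[
\gp xy\ge\tfrac12\bigl(h(x)+h(y)-N-1\bigr)-4.
\]
This is the lower bound.

Since $h$ is $1$-Lipschitz on $\calG$, we have $h(x)\le d_\calG(\go,x)\le h(x)+1$, and the estimate for $(x|y)_\go$ follows. By Lemma \ref{lem:product}(1), $(x|z)_\go\ge\min\{(x|y)_\go,(y|z)_\go\}-7$ for all vertices. This implies hyperbolicity.
\end{proof}

By \eqref{eq:distance}, a map that changes all products $\gp xy$ by at most $E$ changes all distances by at most $4E+10$. We use this in the next two proofs.

\begin{proposition}\label{prop:isometry}
Let $g$ be an isometry of $X$, let $D=\nm{g\go}$ and let $N=\#\{k:\rho_k<D\}$. Then $g$ changes distances in $\calG$ by at most $14+4N$.
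\end{proposition}

\begin{proof}
Suppose that $m$ $(k+1)$-guards $x$, where $k\ge1$ and $\rho_{k+1}\ge D$. We claim that $gm$ $k$-guards $gx$. Put $r=\nm m$ and $r'=\nm{gm}$. Since $D\le r/n_{k+1}$, we have $r/2\le r'\le2r$, and (a) follows. Let $\alpha$ be a $(q_k,n_kr')$-efficient path to $gx$. The concatenation of $[\go,g^{-1}\go]$ with $g^{-1}\alpha$ is a $(q_k,Q)$-efficient path to $x$, where $Q=2n_kr+(q_k+1)D\le n_{k+1}r$. So it meets $B(m,r/n_{k+1})$. Its first piece misses this ball. Hence $\alpha$ meets $B(gm,r/n_{k+1})\subseteq B(gm,r'/n_k)$, which proves the claim.

Thus $\gp{gx}{gy}\ge\gp xy-1$ whenever $\gp xy>N+1$, and so $\gp{gx}{gy}\ge\gp xy-(N+1)$ always. The same holds for $g^{-1}$, and we can take $E=N+1$.
\end{proof}

\begin{proposition}\label{prop:qi}
Every quasi-isometry $f:X\to X'$ is a rough isometry $\Lambda(X)\to\Lambda(X')$, provided both graphs are defined with the same sequence $(\rho_k)$.
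\end{proposition}

\begin{proof}
Let $\bar f$ be a coarse inverse of $f$. The letter $C$ stands for constants that depend only on $f$, $\bar f$ and the base points. We claim that there is $j$ such that, whenever $k\ge1$ and $m$ $(k+j)$-guards $x$, the point $f(m)$ $k$-guards $f(x)$.

Put $r=\nm m\ge n_{k+j}$ and $r'=\nm{f(m)}$. For large $j$ we have $r/C\le r'\le Cr$ and $\nm{f(x)}\ge\nm x/C$, so (a) holds. Let $\alpha:[0,T]\to X'$ be an $(n_k,n_kr')$-efficient path to $f(x)$. Let $\alpha'$ be the broken geodesic through
\[
\go,\ \bar f(\alpha(0)),\ \bar f(\alpha(1)),\ \dots,\ \bar f(\alpha(\lfloor T\rfloor)),\ x.
\]
Its pieces have length at most $C$. So each point $w$ of $\alpha'$ is within $C$ of some $\bar f(\alpha(i))$ and is reached by time $C(i+1)$, where
\[
i\le n_k(\nm{\alpha(i)}+r')\le Cn_k(\nm w+r).
\]
Hence $\alpha'$ is $(Cn_k,Cn_kr)$-efficient, and for large $j$ it meets $B(m,r/n_{k+j})$. This ball has radius at least $1$. Applying $f$, we see that $\alpha$ passes within $Cr'/n_{k+j}$ of $f(m)$. For large $j$ this is at most $r'/n_k$, which proves the claim.

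It follows that $\gp{f(x)}{f(y)}\ge\gp xy-j$, and the same holds for $\bar f$. By Proposition \ref{prop:hyperbolic}, the map $\bar f\circ f$ changes products by a bounded amount. Hence so does $f$. Finally, $f$ is coarsely surjective onto $\Lambda(X')$ because $d_{\Lambda(X')}\le d+1$.
\end{proof}

\section{Embedding sublinearly Morse boundaries into Gromov boundaries}\label{sec:boundary}

By Proposition \ref{prop:hyperbolic}, convergence to $\partial\calG$ and the topology of $\partial\calG$ can be read off from $\gp{\cdot}{\cdot}$.

\begin{proposition}\label{prop:injection}
For every $\kappa$, the map $p$ induces a continuous injection $\iota:\partial_\kappa X\to\partial\calG$.
\end{proposition}

\begin{proof}
Let $b$ be a $\kappa$-Morse geodesic ray and let $k\ge1$. By Proposition \ref{prop:key} with $q=n_k$ and $\eps=1/n_k$, there is $r$ such that
\begin{equation}\label{eq:guarded}
b(r)\text{ $k$-guards }y\quad\text{whenever }[c]\in U(b,r),\ y\in V(c)\text{ and }\nm y\ge n_kr.
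\end{equation}
Taking $c=b$ shows that $\gp y{y'}\to\infty$ as $y,y'\in V(b)$ go to infinity. So $V(b)$ converges to a single point $\iota[b]\in\partial\calG$. Every ray $\beta\sim b$ is eventually in $V(b)$. Thus $\iota$ is well defined and is induced by $p$. If $[c]\in U(b,r)$, then \eqref{eq:guarded} gives $\gp{b(t)}{c(t)}\ge k$ for large $t$. Hence $\iota$ is continuous.

Suppose that $\iota[b]=\iota[c]$ for geodesic rays $b$ and $c$. For each $k$ there is a common $k$-guard $m$ of a point of $b$ and a point of $c$. Put $T=\nm m\ge n_k$. Both rays meet $B(m,T/n_k)$, so $d(b(T),c(T))\le4T/n_k$. Hence $c(T)\in V(b)$ for arbitrarily large $T$. Apply Proposition \ref{prop:key} to the efficient paths $c([0,T])$, which end in $V(b)$. For every $\eps$ we get $d(b(r),c)\le\eps r$ for all large $r$. Thus $b\sim c$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\beta$ be a sublinearly Morse quasi-geodesic ray. Suppose that, for some $C$,
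\begin{equation}\label{eq:noback}
\gp{\beta(s)}{\beta(t)}\ge h(\beta(s))-C\qquad\text{for all sufficiently large $s$ and all }t\ge s.
\end{equation}
Then $p\circ\beta$ is an infinite unparameterized quasi-geodesic with multiplicative constant $1$.
\end{lemma}

\begin{proof}
After increasing $C$, the inequality holds for all $s\le t$. Then $h(\beta(t))\ge h(\beta(s))-C$, and by \eqref{eq:distance} the distance $d_\calG(\beta(s),\beta(t))$ is within $2C+9$ of $h(\beta(t))-h(\beta(s))$. Sample $\beta$ at an increasing, unbounded sequence of times starting at $0$, so that consecutive points are at distance at most $1$. The sampled heights start at $0$, change by at most $1$ at each step, and tend to infinity by Proposition \ref{prop:injection}. Let $t_i$ be the first sample time of height $i$. On $[t_i,t_{i+1}]$ the height lies in $[i-C,i+1+C]$, so these times have the required properties.
\end{proof}

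We will use the following consequence of the quasi-geodesic inequalities. For each quasi-geodesic ray $\beta$ there is $j\ge1$ with
\begin{equation}\label{eq:norms}
\nm{\beta(t)}\ge\nm{\beta(s)}/n_j\qquad\text{for all sufficiently large $s$ and all }t\ge s.
\end{equation}

\subsection{The bounded case}

\begin{lemma}[Guards persist]\label{lem:persist}
Assume the bounded case, and let $b$ be a sublinearly Morse geodesic ray. There is $k_0\ge1$ such that the following holds for $k\ge k_0$ and $x,y\in V(b)$. If $m$ $(k+1)$-guards $x$ and $\nm y\ge n_{k+1}\nm m$, then $m$ $k$-guards $y$.
\end{lemma}

\begin{proof}
Take $r_0$ from Proposition \ref{prop:key} with $q=2$ and $\eps=1/4$, and choose $k_0$ with $n_{k_0}\ge r_0$. Put $r=\nm m$ and $R=n_kr\ge r_0$. Let $\alpha$ be a $(q_k,R)$-efficient path to $y$. Since $q_k\le2$ and $\nm x,\nm y\ge100R$, that proposition applies at scale $R$. So $\alpha$ and $[\go,x]$ meet $B(b(R),R/4)$, at points $u$ and $v$ respectively.

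Follow $\alpha$ to $u$, then $[u,v]$, and then $[v,x]$. This path reaches $v$ by time $2\nm u+R+d(u,v)\le4R\le n_{k+1}r$. It is therefore $(q_{k+1},n_{k+1}r)$-efficient, and it meets $B(m,r/n_{k+1})$. All points of $[u,v]\cup[v,x]$ have norm at least $R/2\ge50r$. Hence $\alpha$ meets this ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Hyperbolicity is Proposition \ref{prop:hyperbolic}, and (2) is Proposition \ref{prop:injection}.

For (1), let $\beta$ be a $\kappa$-Morse quasi-geodesic ray, let $b\sim\beta$ be a geodesic ray, and take $j$ as in \eqref{eq:norms}. For large $s$ and $t\ge s$, the points $\beta(s)$ and $\beta(t)$ lie in $V(b)$, and $k=h(\beta(s))-j-1$ is at least $k_0$. Let $m$ be a $(k+j+1)$-guard of $\beta(s)$. Then $\nm{\beta(t)}\ge n_{k+1}\nm m$, so $m$ $k$-guards $\beta(t)$ by Lemma \ref{lem:persist}. This proves \eqref{eq:noback} with $C=j+1$, and Lemma \ref{lem:criterion} applies.

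By Proposition \ref{prop:isometry}, $\mathrm{Isom}(X)$ acts on the vertices of $\Gamma$ by rough isometries, and hence on $\partial\Gamma$ by homeomorphisms. The injection is equivariant because it is induced by $p$. If $(\rho_k)$ is chosen with $\omega(\rho_k)\ge4k$, then $4N\le\omega(D)$ in Proposition \ref{prop:isometry}, which gives \eqref{eq:omega}.
\end{proof}

\subsection{The unbounded case}

\begin{proposition}\label{prop:embedding}
The injection $\iota:\partial_\kappa X\to\partial\Lambda(X)$ is a topological embedding.
\end{proposition}

\begin{proof}
Fix a $\kappa$-Morse geodesic ray $b$ and $r\ge1$. Let $R$ be given by Definition \ref{def:morse} for $r$ and $\kappa'=\mu_b(3r,r)\kappa$. Choose $k$ with $n_k\ge\max\{10r^3,2R\}$. There is a neighbourhood $W$ of $\iota[b]$ such that, whenever $\iota(\eta)\in W$ and $\gamma\in\eta$, we have $\gp{b(i)}{\gamma(i)}\ge k$ for all large integers $i$. We show that every such $\eta$ lies in $U(b,r)$.

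Let $\gamma\in\eta$ be a $(q,Q)$-quasi-geodesic ray with $\mu_b(q,Q)\le r/(2\kappa(r))$. In particular, $\gamma$ is an $(r,r)$-quasi-geodesic. Choose $i$ so that $b(i)$ and $\gamma(i)$ have a common $k$-guard $m$, and put $T=\nm m\ge n_k$. The broken geodesic $\hat\gamma$ through $\gamma(0),\gamma(1),\dots,\gamma(i)$ has pieces of length at most $2r$. A point $w$ on the piece that starts at $\gamma(l)$ is reached by time $2r(l+1)$, and $l\le r(\nm w+3r)$. So $\hat\gamma$ is $(8r^3,8r^3)$-efficient.

Both $b$ and $\hat\gamma$ therefore meet $B(m,T/n_k)$, and
\[
d\bigl(b(T),\gamma([0,i])\bigr)\le3T/n_k+2r\le T/2.
\]
By Lemma \ref{lem:surgery}, $\gamma|_{T/2}$ is an initial segment of a $(3r,r)$-quasi-geodesic ray equivalent to $b$. Since $R\le T/2$, Theorem \ref{thm:QRT} gives $d(\gamma_R,b)\le\kappa'(R)$. By the choice of $R$, we conclude that $\gamma|_r\subseteq\calN_\kappa(b,\mu_b(q,Q))$.
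\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Use one sequence $(\rho_k)$ for all spaces. Hyperbolicity and parts (1) and (2) follow from Propositions \ref{prop:hyperbolic}, \ref{prop:embedding} and \ref{prop:qi}. The boundary maps commute with the embeddings because the embeddings are induced by $p$.

Given $\omega$ and $\kappa_0$, choose $(\rho_k)$ with $\omega(\rho_k)\ge4k$ and $\rho_k\ge r_0(n_k,1/n_k,\kappa_0,k)$, in the notation of Lemma \ref{lem:uniform}. Then \eqref{eq:omega} holds as before. Let $\beta$ be a $\kappa_0$-Morse quasi-geodesic ray. We verify \eqref{eq:noback}. Quasi-isometries change products by a bounded amount, so we may assume that $X$ is $\CAT$. Let $b\sim\beta$ be a geodesic ray, which is $\kappa_0$-contracting with some constant $C$. For $k\ge C$, Lemma \ref{lem:uniform} shows that $b(n_k\rho_k)$ $k$-guards every point of $V(b)$ of norm at least $n_k^2\rho_k$.

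Take $j$ as in \eqref{eq:norms}, let $s$ be large and $t\ge s$, and put $k=h(\beta(s))-j$. By Definition \ref{def:guard}(a), $\nm{\beta(s)}\ge n_{k+j}^2\rho_{k+j}$. So both $\beta(s)$ and $\beta(t)$ have norm at least $n_k^2\rho_k$, and $\gp{\beta(s)}{\beta(t)}\ge k$. Lemma \ref{lem:criterion} now gives (3).
\end{proof}

\section{Obstructions to further improvements}\label{sec:limits}

In this section $p:X\to Y$ is a coarsely Lipschitz map to a geodesic hyperbolic space, and $\iota$ is the boundary map that it induces. We begin with two observations.

First, for a geodesic segment or ray $c$ starting at $\go$, put
\[
\Delta(c)=\sup_{s\le t}\Bigl(d_Y\bigl(p(\go),p(c(s))\bigr)-\bigl(p(c(s))\,\big|\,p(c(t))\bigr)_{p(\go)}\Bigr).
\]
If $p\circ c$ is an unparameterized quasi-geodesic, then stability of quasi-geodesics bounds $\Delta(c)$ in terms of its constants and $Y$. The definition of $\Delta$ gives the following.
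\begin{itemize}
\item[$(\dagger)$] Let $c_l$ be geodesics from $\go$ with $\Delta(c_l)$ bounded, where $c_l$ passes through $x_l$ and then through $y_l$. If $p(x_l)\to\xi\in\partial Y$, then $p(y_l)\to\xi$. If the $c_l$ are rays on which $\iota$ is defined, then also $\iota[c_l]\to\xi$.
\end{itemize}

Second, if $p$ is uniformly equivariant, we may assume that $G$ acts on $Y$ by isometries and that $p$ is equivariant. Indeed, $\sup_g d_Y(p(gx),p(gy))$ is an invariant pseudometric on $X$ within a bounded amount of $d_Y(p(x),p(y))$, so it satisfies the four-point condition. The injective hull of the associated metric space is geodesic and hyperbolic, and the action extends to it \cite[Propositions 1.3 and 3.7]{Lang}. Replacing $Y$ by this hull changes Gromov products of points of $p(X)$ by a bounded amount. So it does not affect whether $p$ induces an injection or an embedding.

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
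By \cite[Theorem 1.1]{AZ}, there is a finitely generated group with an infinite order Morse element $a$ that is not loxodromic in any isometric action on a hyperbolic space. The two halves of an axis of $a$ are inequivalent Morse rays. If an equivariant $p$ induced an injection, then $a^ip(\go)$ and $a^{-i}p(\go)$ would converge to distinct points of $\partial Y$, and $a$ would be loxodromic.
\end{proof}

\subsection{The Croke--Kleiner group}

Let
\[
G=\langle g_1,g_2,g_3,g_4\mid[g_1,g_2],[g_2,g_3],[g_3,g_4]\rangle.
\]
Let $X$ be the universal cover of its Salvetti complex, with the $\CAT$ metric and based at the identity. Put $(x_i,y_i)=(g_1,g_2)$ for odd $i$ and $(x_i,y_i)=(g_4,g_3)$ for even $i$. Thus $y_i$ commutes with $x_i$ and with $y_{i\pm1}$.

For a sequence $\bfe=(e_i)$ of positive integers, let $b_\bfe$ be the edge path labelled $x_1^{e_1}x_2^{e_2}\cdots$, and put $t_i(\bfe)=e_1+\dots+e_i$. This is a geodesic ray, since it is a reduced path in the convex tree spanned by $\langle g_1,g_4\rangle$. Let $W_i$ be the hyperplane dual to the last edge of the $i$-th syllable. The generators $g_1$ and $g_4$ are not adjacent in the defining graph and have no common neighbour. So $W_i$ and $W_{i+1}$ are disjoint and no hyperplane crosses both.

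By \cite[Theorem B]{MQZ}, a geodesic ray that crosses such a sequence of hyperplanes at times $s_i$, with $s_{i+1}-s_i=O(\kappa(s_{i+1}))$, is $\kappa$-contracting. Hence $b_\bfe$ is Morse if $\bfe$ is bounded. The same applies to any geodesic ray in the tree whose syllables have bounded length. If $e_i/t_i(\bfe)\to0$, then $b_\bfe$ is $\kappa$-Morse for $\kappa(t)=\inf_{\eps>0}(\eps t+C_\eps)$, where $C_\eps\ge1$ is chosen with $e_i\le\eps t_i(\bfe)+C_\eps$ for all $i$.

\begin{lemma}[Spirals]\label{lem:spiral}
Fix $\kappa$, a bounded sequence $\bfe$ and $1<\lambda\le2$. There is $r$ with the following property. If $\bfe'$ is bounded and $t_N(\bfe')\ge2r\lambda^N$ for some $N$, then $[b_{\bfe'}]\notin U(b_\bfe,r)$.
\end{lemma}

\begin{proof}
Let $A=16/(\lambda-1)$ and $q=2A+2$. Take $r\ge1$ so that Proposition \ref{prop:key} applies to $b_\bfe$ with this $q$ and with $\eps=1/4$. Put $H_i=\lceil r\lambda^i\rceil$, and let $\alpha$ be the edge path labelled
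\[
\bigl(y_1^{H_1}x_1^{e'_1}\bigr)\cdot\prod_{i=2}^N\bigl(y_i^{H_i}\,y_{i-1}^{-H_{i-1}}\,x_i^{e'_i}\bigr)\cdot y_N^{-H_N}.
\]
After the $i$-th bracket it is at $x_1^{e'_1}\cdots x_i^{e'_i}y_i^{H_i}$, so it ends at $b_{\bfe'}(t_N(\bfe'))$.

Let $\tau$ be the total exponent of $g_1$ and $g_4$, and let $\chi$ be the total exponent of $g_2$ and $g_3$. Extended affinely over squares, these are $2$-Lipschitz functions on $X$. Consider a point $w$ of $\alpha$. The time spent on the letters $x_l$ before $w$ is $\tau(w)\le2\nm w$. If $w$ is in the $i$-th bracket, or in the final syllable with $i=N$, the time spent on the letters $y_l^{\pm1}$ is at most
\[
2(H_1+\dots+H_i)\le Ar\lambda^{i-1}.
\]
In the first bracket this is $Ar$. In a later bracket $r\lambda^{i-1}\le\chi(w)\le2\nm w$, and in the final syllable $r\lambda^{N-1}\le\tau(w)\le2\nm w$. Thus $\alpha$ is $(q,qr)$-efficient.

At $b_\bfe(r)$ we have $\tau=r$ and $\chi=0$. Along $\alpha$ we have $\tau=0$ on the first syllable, $\tau\ge2r$ on the last one, and $\chi\ge r$ elsewhere. So $\alpha$ misses $B(b_\bfe(r),r/4)$, and Proposition \ref{prop:key} gives the conclusion.
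\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Assume that $\iota:\partial_\kappa X\to\partial Y$ is an embedding. We claim that, for each $n\ge1$, any nonempty finite sequence of exponents has a proper finite extension whose new terms satisfy $e_i\le1+t_{i-1}/n$ and whose geodesic segment has $\Delta>n$.

Continue the given sequence by ones to get a Morse ray $b$, and take $r$ from Lemma \ref{lem:spiral} with $\lambda=1+1/(2n)$. For large $l$, define a ray $c_l$ as follows. Use the first $l$ exponents of $b$. Then put $e_i=\lceil t_{i-1}/n\rceil$ until $t_i\ge2r\lambda^i$, which happens because $t_i\ge(1+1/n)t_{i-1}$. Then continue by ones. We have $[c_l]\notin U(b,r)$, so $\iota[c_l]$ does not converge to $\iota[b]$. By $(\dagger)$, the numbers $\Delta(c_l)$ are not uniformly bounded. A long initial segment of a suitable $c_l$ proves the claim.

Applying the claim for $n=1,2,\dots$ produces a sequence $\bfe$ with $e_i/t_i(\bfe)\to0$ and $\Delta(b_\bfe)=\infty$. The ray $b_\bfe$ is sublinearly Morse, and its projection is not an infinite unparameterized quasi-geodesic.

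Now suppose that $p$ is equivariant for an isometric action on $Y$. For $e\in\{1,2\}$, the element $g=g_1g_4^e$ has a Morse axis with distinct ends $g^{\pm\infty}\in\partial_\kappa X$. So it is loxodromic on $Y$, with fixed points $\iota(g^{\pm\infty})$. The repelling points for $e=1$ and $e=2$ are distinct, so they have disjoint neighbourhoods. Let $\zeta_M$ be the class of the ray with exponents $(M,1,1,\dots)$. For one of the two choices of $g$, the points $\iota(\zeta_M)$ avoid a fixed neighbourhood of $\iota(g^{-\infty})$ for all $M$ in an infinite set $S$. By the north--south dynamics of loxodromic isometries \cite[Section 6.1]{DSU}, $\iota(g^l\zeta_M)\to\iota(g^\infty)$ as $l\to\infty$, uniformly in $M\in S$.

Apply Lemma \ref{lem:spiral} to $\bfe=(1,e,1,e,\dots)$, which represents $g^\infty$, with $\lambda=2$. The point $g^l\zeta_M$ is represented by $b_{\bfe'}$ for a bounded sequence $\bfe'$ with $t_{2l+1}(\bfe')\ge M$. Choose $M_l\in S$ with $M_l\ge2^{2l+2}r$. Then $g^l\zeta_{M_l}\notin U(b_\bfe,r)$ for all $l$, although the images of these points converge to $\iota[b_\bfe]$. This contradicts the assumption that $\iota$ is an embedding.
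\end{proof}

\subsection{A graph with long loops}

Let $P$ be the metric graph obtained from $\R$ by joining $-j$ to $j$ with an arc $A_j$ of length $4^j$, for every $j\ge1$. Its root is $0$. For $n\ge2$, let $a_{n,j}$ be the point of $A_j$ at distance $4^j/n$ from the endpoint $(-1)^jj$. Let $\sigma_{n,j}$ be the geodesic from $0$ to $a_{n,j}$ through that endpoint.

We build $X$ in generations. Start with one copy of $P$, of generation $2$, whose root is $\go$. At every point $a_{n,j}$ of every copy of generation $n$, attach the root of a new copy of generation $n+1$. Since $d(0,a_{n,j})\ge j$, the space $X$ is proper.

\begin{lemma}\label{lem:allmorse}
Every geodesic ray $b$ in $X$ is Morse.
\end{lemma}

\begin{proof}
The ray $b$ enters the interior of at most one arc in each generation. In generation $n\ge3$ it does so along some $\sigma_{n,j}$. Let $\gamma$ be a $(q,Q)$-quasi-geodesic with endpoints on $b$. A subpath of $\gamma$ whose endpoints are at distance $D$ has diameter at most $q^2(D+Q)+Q$.

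Let $j>J\ge3$ and consider an arc $A_j$ in any copy. If $b$ does not enter its interior, then $\{-j,j\}$ separates its midpoint from $b$. If $b$ enters it in a generation $n>J$, then $\{a_{n,j},-(-1)^jj\}$ does so. Either pair has diameter at most $2j+4^j/J$ and is at distance at least $4^j/4$ from the midpoint. So $\gamma$ misses the midpoint once $J$ is large in terms of $(q,Q)$. As $b$ enters only finitely many arcs in generations up to $J$, there is $J'=J'(b,q,Q)$ such that $\gamma$ misses the midpoints of all arcs $A_j$ with $j>J'$, in all copies.

Delete these midpoints. Every embedded circle in what remains lies in the core $[-J',J']\cup A_1\cup\dots\cup A_{J'}$ of a single copy. Let $F$ be the union of $b$ with the cores of the copies whose root lies on $b$. This is a connected set in a bounded neighbourhood of $b$, and each component of its complement in the remaining graph is attached to it at one point. So each excursion of $\gamma$ out of $F$ returns to where it started, and has diameter at most $q^2Q+Q$.
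\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
By Lemma \ref{lem:allmorse} and the hypotheses on $p$, we have $\Delta(b)<\infty$ for every geodesic ray $b$. Moreover, in each copy of $P$ the points $p(\pm j)$ converge to two distinct points $\xi^\pm\in\partial Y$.

In the first copy, $a_{2,j}$ is the midpoint of $A_j$. It is reached by one geodesic ray through $j$ and by another through $-j$. If the quasi-geodesic constants were uniform, $(\dagger)$ would show that $p(a_{2,j})$ converges to both $\xi^+$ and $\xi^-$. So they are not uniform.

Next, there is a geodesic $c$ from $\go$ to the root of some copy, say of generation $n$, such that $\sup_j\Delta(c\cdot\sigma_{n,j})<\infty$. Otherwise we could choose the segments $\sigma_{n,j}$ one generation at a time and obtain a geodesic ray with $\Delta=\infty$. In this copy, $(\dagger)$ shows that $p(a_{n,j})$ tends to $\xi^+$ along even $j$ and to $\xi^-$ along odd $j$.

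Define $f:X\to X$ as follows. For each $i$, it exchanges the interiors of the arcs $A_{2i-1}$ and $A_{2i}$ of this copy, preserving the signs of their ends. It matches $a_{n,2i-1}$ with $a_{n,2i}$ and is linear on either side of these points. It exchanges the subspaces attached at these two points isometrically, and it is the identity elsewhere. This is a coarsely Lipschitz involution, and so it is a quasi-isometry. If it descended to a quasi-isometry of $Y$, the induced map on $\partial Y$ would fix $\xi^+$, because $f$ fixes the line. It would also send $\xi^+$ to $\xi^-$, because $f(a_{n,2i})=a_{n,2i-1}$. This is impossible.
\end{proof}

\end{document}
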